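# Testing the incentive compatibility of multi-parameter mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milionis and Pires showed that incentive compatibility can be tested with $\tilde O(n/\varepsilon)$ queries when each of $n$ bidders has one private value. We treat bidders with $k$ private values, who may face exponentially many bundles. Suppose a bidder receives at most $d$ units of each item, and the prior is uniform or, more generally, smooth and log-concave. We give a tester that makes $\tilde O(n/\varepsilon)\cdot\mathrm{poly}(k,d)$ queries and finds a profitable misreport in any mechanism that is $\varepsilon$-far from truthful. The dependence on $n$ and $\varepsilon$ is optimal up to logarithmic factors. The main tool is a local-to-global theorem: if deleting mass $\eta$ removes all profitable lies of length at most $r$, then deleting mass $6\eta/r$ removes all profitable lies. This bound depends on neither the dimension nor the menu size. We also prove a robust Saks–Yu theorem, which gives a polynomial tester when payments are hidden. Finally, arbitrary priors require $2^{\Omega(k)}$ queries, and coarse bid grids make testing as hard as worst-case lattice problems.

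## 1 Introduction

A mechanism is dominant-strategy incentive compatible (DSIC) when no bidder can profit by lying, whatever the others do. Bidders increasingly face mechanisms whose code they cannot read, or whose rules came from training a neural network. They must then judge truthfulness from input–output behavior.

Milionis and Pires [MP26] cast this task as property testing. Given black-box access to a mechanism, one should accept if it is DSIC, and reject if it must be changed on an $\varepsilon$ fraction of bid profiles to become DSIC. They proved that $\tilde\Theta(n/\varepsilon)$ queries are necessary and sufficient for $n$ single-parameter bidders.

Their testers rest on Myerson's lemma [Mye81], which reduces truthfulness to a condition on lines. That lemma does not cover a bidder who values $k$ items separately. She may be offered $2^k$ bundles, each at its own price, and a profitable lie may alter all her bids at once.

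> **Question.** Can the truthfulness of a multi-parameter mechanism be tested with a number of queries polynomial in the number of parameters?

We show that it can.

### 1.1 Description of the Setting

Bidder $i$ has a type $t_i\in[0,1]^k$. The mechanism gives her a bundle $x_i\in\{0,\dots,d\}^k$ and charges her $p_i$, so her utility is $\langle t_i,x_i\rangle-p_i$. This covers additive bidders, bidders with arbitrary values for $k$ alternatives, and, after scaling, lotteries whose probabilities are multiples of $1/d$. Bids are either continuous or lie on a grid of spacing $1/m$.

Fix the other bids. A mechanism is truthful for bidder $i$ exactly when it offers her a *menu* of bundle–price pairs and selects a best option for her bid. An allocation rule is *implementable* if some payments make it truthful. An implementable rule is *weakly monotone*: $\langle x(t)-x(t'),t-t'\rangle\ge0$ for all $t,t'$.

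### 1.2 Main Contributions

- Conceptually, we show that multi-parameter truthfulness is efficiently testable, although menus can be exponentially large.
- Technically, we prove robust forms of two classical principles: local incentive constraints imply global ones, and weak monotonicity implies implementability.

We first identify two obstacles that any positive result must avoid. They are stated formally as Theorems 4 and 5.

**Informal Theorem A.** *Under arbitrary priors, testing one bidder requires $2^{\Omega(k)}$ queries. Under the uniform prior on a grid that is coarse relative to $d$, there is no polynomial-time tester unless worst-case lattice problems are easy.*

The other three results concern log-concave priors. They are stated formally as Theorems 6, 12 and 13.

**Informal Theorem B.** *If all profitable lies of length at most $r$ can be removed by deleting mass $\eta$, then all profitable lies can be removed by deleting mass $6\eta/r$.*

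**Informal Theorem C (main result).** *For smooth log-concave priors, with continuous or sufficiently fine bids, DSIC has a polynomial-time one-sided tester making $\tilde O(n/\varepsilon)\cdot\mathrm{poly}(k,d)$ queries.*

**Informal Theorem D.** *In the same setting, implementability of an allocation rule is testable with $\mathrm{poly}(n,k,d,1/\varepsilon)$ queries.*

The exponents hidden in "poly" and $\tilde O$ are large, and we have not tried to reduce them.

### 1.3 Techniques

#### 1.3.1 Lower bounds

For arbitrary priors, we plant exponentially many violating pairs so that neither member of a pair reveals the other. For coarse grids, we build a mechanism in which finding a violation means finding a collision in Ajtai's hash function.

#### 1.3.2 Upper bounds

To repair a locally truthful mechanism, we add a surcharge to each of its options. A fixed-point argument selects surcharges under which no option attracts more than twice the mass of its satisfied original buyers. We then move those buyers slightly toward the region that now demands their option.

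Local truthfulness keeps the moved sets disjoint. The Brunn–Minkowski inequality makes them grow in proportion to the disagreement between the two mechanisms. The only room for growth is the deleted set, so the disagreement is small.

It remains to test small boxes of types. A box containing polynomially many bundles can be tested by sampling. A box containing more must shatter four items. Unless violations are easy to find, such *crowded* boxes have total volume about $\delta^4$, where $\delta$ is the side length. Passing to boxes costs only a factor of about $\delta^{-2}$. Hence crowded boxes matter only if they are much farther from truthful than the whole mechanism, and the tester can afford to zoom in on them recursively.

**Distance and distribution.** As in [MP26], distance is the probability that the output must change, and the repaired mechanism is exactly DSIC. Our testers need only ordinary samples from the prior. The repair gives a bidder only bundles that she could already obtain against the same opposing bids. As in [MP26], supply constraints linking different bidders are not imposed on the repair. We do not normalize payments.

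### 1.4 Related Work

The closest work is [MP26], which introduced the problem for $k=1$. To our knowledge, no tester polynomial in $k$ was known, even for one bidder with uniform values.

Rochet [Roc87] characterized implementability by cyclic monotonicity. Saks and Yu [SY05] showed that weak monotonicity suffices for convex domains and finitely many outcomes. Archer and Kleinberg [AK14] and Carroll [Car12] showed that local conditions suffice on convex domains. These theorems assume that the conditions hold everywhere, which a tester can never verify. Our Theorems 6 and 7 allow an exceptional set. Borgwardt and Frongillo [BF19] decide a related exact problem when all cells are given explicitly.

Another literature estimates or certifies the gain from lying, by searching over reports or by analyzing a network's weights [BSV19, DFN+19, CCGD20]. Local search can substantially underestimate this gain [YZWW26]. Our guarantee is of a different kind: if the search fails, the mechanism is close to a truthful one.

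Truthfulness is related to convexity of the bidder's utility. Convexity testing has been studied on grids, where non-adaptive testers need exponentially many queries in the dimension [BBB20], and for Lipschitz functions on Gaussian space [FMMN25]. Submodularity, another property defined by local inequalities, requires superpolynomially many queries [PY26].

Several ingredients are borrowed. Interpolating between sets to gain volume comes from optimal transport [McC97]. Prices that produce prescribed demands appear in [AHA98], and are used to repair mechanisms in [HKM11]. Lemma 3 is a standard isolation argument [MVV87, BV06]. Our dyadic sampling follows Levin's work-investment strategy [Gol14], as does [MP26]. Theorem 4 adapts the planted-pair method of Halevy and Kushilevitz [HK07].

## 2 Preliminaries and Definitions

All sets and functions are Borel. For continuous bids, let $\pi$ be the identity and write $m=\infty$. For grid bids, $\pi$ replaces each coordinate $s$ by $\min\{\lfloor(m+1)s\rfloor,m\}/m$. This moves each coordinate by at most $1/m$ and sends the uniform distribution to the uniform distribution on the grid.

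**Definition (regular prior).** For $\kappa\ge1$, a prior on a unit cube is *$\kappa$-regular* if its log-density is concave, and is $\kappa$-Lipschitz in each coordinate.

The uniform prior is $1$-regular. Truncated Gaussians, including correlated ones, are regular for suitable $\kappa$. Under a $\kappa$-regular prior, each coordinate has conditional density at most $2\kappa$ given the others. One bidder's type, conditioned on the other bids, is again $\kappa$-regular. For grid bids this uses Prékopa's theorem that marginals preserve log-concavity.

**Definition (tester).** A mechanism is *$\varepsilon$-far* from DSIC under a prior $\mu$ if, for every DSIC mechanism, the two outputs at $\pi(t)$ differ with probability at least $\varepsilon$ over $t\sim\mu$. A tester may sample from $\mu$ and query any bid profile. It must accept DSIC mechanisms and reject $\varepsilon$-far ones, each with probability at least $2/3$. It is *one-sided* if it always accepts DSIC mechanisms. Testing implementability is defined in the same way, with payments hidden.

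Running times assume unit-cost real arithmetic. For the upper bounds we fix
$$K=\big\lceil\max\{\kappa k(d+1)^2,\ C\log_2(2n/\varepsilon)\}\big\rceil,$$
where $C$ is a sufficiently large absolute constant. Numerical estimates below use that $K$ is large.

**Definition (instance).** An *instance with error $\iota$* assigns to each $t\in[0,1]^k$ a bid $\pi t$ with $\|\pi t-t\|_\infty\le\iota$, and an outcome $(x(t),p(t))$. Two points form a *violation* if, in one of the two orders,
$$\langle \pi t,x(t')\rangle-p(t')>\langle \pi t,x(t)\rangle-p(t).$$
When payments are hidden, they form a violation if $\langle x(t)-x(t'),\pi t-\pi t'\rangle<0$. This second inequality implies a violation of the first kind under any payments.

Fixing all bids but one gives an instance with error $1/m$. Our testers reject only when they find a violation, so they are one-sided.

**Definition (consistency).** A set is *consistent* if it would contain no violation were $\pi t$ replaced by $t$. For a cube $B$, let $\Delta_\mu(B)$ be the infimum of the conditional $\mu$-mass that must be deleted from $B$ to leave a consistent set. We omit $\mu$ when it is uniform, and omit $B$ when it is $[0,1]^k$.

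With payments, a consistent set charges one price per bundle, so its outcomes form a finite menu. Restricting an instance to a cube of side $\delta$, and rescaling types and payments, gives an instance with error $\iota/\delta$. Violations and consistent sets are unchanged.

**Definition (random box).** Given an integer $N\ge K^{12}$, fix distinct primes $N_0,\dots,N_k\in[N,2N]$. Partition $j$ divides $[0,1]^k$ into cubes of side $1/N_j$, called *boxes*. A *random box* is the box containing a sample from $\mu$ in a uniformly chosen partition.

We use three standard facts. Lemma 3 is proved in Appendix A.3.

**Lemma 1 (Prékopa–Leindler; see [Gar02]).** *Let $0<\lambda<1$. If nonnegative measurable functions satisfy $H((1-\lambda)t+\lambda s)\ge F_0(t)^{1-\lambda}F_1(s)^\lambda$ for all $s,t$, then $\int H\ge(\int F_0)^{1-\lambda}(\int F_1)^\lambda$. In particular, a measure with log-concave density satisfies $\mu((1-\lambda)A+\lambda V)\ge\mu(A)^{1-\lambda}\mu(V)^\lambda$.*

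**Lemma 2 (Natarajan; see [SB14, Lemma 29.4]).** *Let $\mathcal H\subseteq\{0,\dots,d\}^k$ have more than $(k(d+1)^2)^3$ elements. Then there are a set $I$ of four coordinates and values $y_l<z_l$, for $l\in I$, such that all sixteen vectors in $\prod_{l\in I}\{y_l,z_l\}$ are restrictions of members of $\mathcal H$.*

**Lemma 3 (near ties).** *Fix a menu with distinct bundles in $\{0,\dots,d\}^k$ and a $\kappa$-regular prior on $[0,1]^k$. The probability that two options are both within $\rho$ of the best utility is at most $2K\rho$.*

## 3 Main Results

### 3.1 Lower bounds

The $\tilde\Omega(n/\varepsilon)$ lower bound of [MP26], valid for $2^{-n}\le\varepsilon\le0.01$, carries over to continuous uniform bids. Take their hard instances, threshold each bidder's first bid at $1/2$, and charge nothing. In their positive instances no bidder influences her own allocation, so these are DSIC. In their negative instances, the disjoint violating edges become violating pairs of the same mass.

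The next two theorems show why we restrict the prior and the grid. Both hold for two-sided adaptive testers, with or without payments. Their proofs are in Appendices A.1 and A.2.

**Theorem 4.** *Let $n=1$, $d=2$ and $\varepsilon=1/2$, with continuous bids. A tester that works for every prior needs $2^{\Omega(k)}$ queries and samples in total.*

For a prime $q\in[mk,2mk]$ and $s=\lfloor\sqrt k\rfloor$, the *short integer solution* (SIS) problem gives a uniform matrix $A\in\mathbb Z_q^{s\times k}$. It asks for a nonzero integer vector $z$ with $\|z\|_\infty\le m$ and $Az\equiv0\pmod q$. For polynomially bounded $m$, solving SIS with non-negligible probability is as hard as approximating the shortest independent vectors problem within a polynomial factor in the worst case [Ajt96, GPV08].

**Theorem 5.** *For every polynomially bounded $m=m(k)\ge1$ there is $d=\mathrm{poly}(k)$ with the following property. A polynomial-time tester for $n=1$, $\varepsilon=1/10$ and the uniform prior on the grid yields a polynomial-time algorithm that solves SIS with constant probability.*

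### 3.2 From local to global truthfulness

The following theorem allows arbitrary real allocation vectors.

**Theorem 6.** *Let $D\subset\mathbb R^k$ be a convex body of diameter at most $1$ in some norm, and let $\mu$ be a probability measure on $D$ with log-concave density. Let $0<r\le1$ and $\eta>0$. Suppose a one-bidder mechanism has finitely many outcomes on a set $G\subseteq D$ with $\mu(G)\ge1-\eta$. Suppose also that no type in $G$ gains by reporting a type in $G$ within distance $r$.*

*Then there is $G^*\subseteq G$ with $\mu(G^*)\ge1-6\eta/r$ such that no type in $G^*$ gains by reporting any type in $G^*$.*

The bound is tight up to the constant. On $[0,1]$, delete a central interval of length $2r$, give a free item to the types on its left, and give nothing to those on its right.

*Proof.* Assume $\eta<1/6$, since otherwise there is nothing to prove. Let $(x_j,p_j)$, $j\in J$, be the distinct outcomes on $G$. Let $R_j\subseteq G$ be the types receiving outcome $j$, and put $\ell_j(t)=\langle t,x_j\rangle-p_j$.

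We may assume that the vectors $x_j$ are distinct. To arrange this, delete from $G$ the types at which two of the functions $\ell_j$ differ by less than $\zeta$. Their mass tends to zero with $\zeta$. A small perturbation of the $x_j$ then makes them distinct without changing any comparison between the $\ell_j$ at a remaining type. We may therefore work with $\mu(D\setminus G)\le\eta':=1.03\eta$.

*Step 1: choose surcharges.* For $q\in[0,\infty)^J$, define
$$\varphi=\max_j(\ell_j-q_j),\qquad A_j=\{t\in R_j:\ell_j(t)\ge\varphi(t)\},$$
$$V_j=\{t\in\operatorname{int}D:\ \ell_j(t)-q_j>\ell_i(t)-q_i\text{ for all }i\ne j\}.$$
The sets $V_j$ are open. Write $a_j=\mu(A_j)$ and $v_j=\mu(V_j)$. Since the slopes are distinct, these masses are continuous in $q$, and $\sum_jv_j=1$. We claim that $q$ can be chosen so that
$$a_j\le v_j\le2a_j\ \text{ for all }j,\qquad v_j=2a_j\ \text{ whenever }q_j>0.\tag{1}$$

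Let $L=1+\max_{i,j,\,t\in D}|\ell_i(t)-\ell_j(t)|$. Consider the map on $[0,2L]^J$ that replaces $q_j$ by $q_j+v_j-2a_j$, clipped to $[0,2L]$. By Brouwer's theorem it has a fixed point. At that point, $v_j\le2a_j$ if $q_j<2L$, and $v_j\ge2a_j$ if $q_j>0$.

Suppose that $q_j=2L$ and $v_j>0$ for some $j$. Evaluating at a point of $V_j$ shows that $q_i>L$ for every $i$. Hence $A_i=R_i$ for all $i$, and $1=\sum_iv_i\ge2\mu(G)>1$, a contradiction. So $q_j=2L$ forces $v_j=a_j=0$. Finally, if $q_j=0$, then $A_j\subseteq V_j$ up to a null set. This proves (1).

*Step 2: interpolate.* Let $\lambda=r/2$, $A=\bigcup_jA_j$, and
$$E_j=(1-\lambda)A_j+\lambda V_j\subseteq D.$$
These sets are open, and we claim that they are pairwise disjoint. Suppose that
$$(1-\lambda)(t-t')+\lambda(s-s')=0,$$
with $t\in A_i$, $s\in V_i$, $t'\in A_j$, $s'\in V_j$ and $i\ne j$. Then $\|t-t'\|\le\lambda/(1-\lambda)\le r$, so local truthfulness gives $\langle x_i-x_j,t-t'\rangle\ge0$. The definition of the cells gives $\langle x_i-x_j,s-s'\rangle>0$. These two inequalities contradict the displayed equation.

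Next, $E_j\cap G\subseteq A$. Let $w=(1-\lambda)t+\lambda s\in R_i$, with $t\in A_j$ and $s\in V_j$. Since $\|w-t\|\le r$ and $\ell_j(s)=\varphi(s)+q_j$, we have
$$\ell_i(w)\ge\ell_j(w)\ge(1-\lambda)\varphi(t)+\lambda\varphi(s)\ge\varphi(w).$$
The last step uses convexity of $\varphi$. Thus $w\in A_i$. Together with disjointness, this gives
$$\sum_j\mu(E_j)\le\mu(A)+\eta'.\tag{2}$$

*Step 3: compare volumes.* We have $\ln z\ge(z-1)\ln2$ on $[1,2]$. For $a_j>0$, Lemma 1 and (1) therefore give
$$\mu(E_j)\ge a_j(v_j/a_j)^\lambda\ge a_j+\lambda a_j\ln(v_j/a_j)\ge a_j+\lambda(v_j-a_j)\ln2.$$
The resulting inequality also holds when $a_j=v_j=0$. Summing and using (2) yields $1-\mu(A)\le\eta'/(\lambda\ln2)$.

Let $G^*=\bigcup_{j:\,q_j=0}A_j$. By (1),
$$\mu(A\setminus G^*)=\sum_{j:\,q_j>0}(v_j-a_j)\le1-\mu(A).$$
Hence $1-\mu(G^*)\le4\eta'/(r\ln2)\le6\eta/r$. Finally, if $t\in A_i$ and $q_j=0$, then $\ell_i(t)\ge\varphi(t)\ge\ell_j(t)$. So no type in $G^*$ prefers the outcome of another. ∎

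When payments are hidden, we use a robust Saks–Yu theorem, proved in Appendix A.4.

**Theorem 7.** *Let $\mu$ be $\kappa$-regular on $[0,1]^k$, let $0<r\le1$ and $\eta>0$, and let $\mu(G)\ge1-\eta$. Suppose $x:G\to\{0,\dots,d\}^k$ is weakly monotone on all pairs at $\ell_\infty$-distance at most $r$. Then there is a menu in which $x(t)$ is an optimal bundle for all $t$ outside a set of mass $3K^2(\eta/r)^{1/3}$.*

**Corollary 8.** *Consider an instance, a $\kappa$-regular prior $\mu$ on $[0,1]^k$, and a random box $B$. Let $\xi>2KN^2\,\mathbb E\,\Delta_\mu(B)$.*

1. *With payments, $\Delta_\mu\le6\xi$.*
2. *Without payments, some menu makes $x(t)$ optimal outside mass $3K^2\xi^{1/3}$. In particular, $\Delta_\mu\le3K^2\xi^{1/3}$.*

*Proof.* Let $r=1/(4N^2)$. Distinct interior cut points of the $k+1$ partitions are more than $r$ apart, and no cut point belongs to two partitions. If $\|t-t'\|_\infty\le r$, each coordinate therefore separates $t$ from $t'$ in at most one partition. So some box contains both.

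From every box of every partition, delete a nearly minimal set that makes it consistent. The total deleted mass is at most $(k+1)\mathbb E\,\Delta_\mu(B)$ plus an arbitrarily small amount. Since $4(k+1)\le2K$, we can keep it below $\xi r$. Apply Theorem 6 or 7 to what remains. ∎

### 3.3 Testing one bidder under the uniform prior

For $I\subseteq[k]$, an *$I$-slab* of a partition is a product of $[0,1]$ in the coordinates of $I$ and of partition intervals in the other coordinates. Thus the $\emptyset$-slabs are the boxes. To draw a *random slab*, choose a partition, then a set $I$ of size $0$ or $4$, then an $I$-slab, each uniformly. There are at most $k^4$ choices of $I$.

For a slab $Z$, define
$$\beta(Z)=\sum_{j\ge1}2^{-j}\Pr[\,2^j\text{ uniform points of }Z\text{ contain a violation}\,].$$
Let $\beta$ be the mean of $\beta(Z)$ over a random slab.

> **Algorithm 1: Search$(\theta)$.** For $j=1,\dots,\lceil\log_2(2/\theta)\rceil$, repeat $\lceil4/(2^j\theta)\rceil$ times: draw a random slab, query $2^j$ uniform points in it, and reject if two of them form a violation.

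**Lemma 9.** *Search$(\theta)$ makes $O(\theta^{-1}\log(2/\theta))$ queries. If $\beta\ge\theta$, it rejects with probability at least $2/3$.*

*Proof.* The query bound is immediate. The omitted values of $j$ contribute at most $\theta/2$ to $\beta$. So the success probabilities of the independent trials sum to at least $2$, and all trials fail with probability at most $e^{-2}$. ∎

For a box $B$, let $c(B)$ be the fraction of $B$ whose bundle is not among the $K^3$ most frequent bundles in $B$. The next lemma describes instances in which Search finds nothing. It holds with or without payments, and is proved in Appendix A.5.

**Lemma 10.** *Suppose $\iota\le1/(4N)$. There is a family $\mathcal C$ of boxes, called crowded, such that a random box $B$ satisfies:*

- *(a) $\Pr[B\in\mathcal C]\le K^8/N^4$;*
- *(b) $\mathbb E[c(B)\mathbf 1_{B\notin\mathcal C}]\le16K^4\beta$;*
- *(c) $\mathbb E[(\Delta(B)-c(B))_+]\le16K^{10}\beta+2K^7N\iota$.*

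Put $Y=\min\{\Delta(B),c(B)\}\,\mathbf 1_{B\in\mathcal C}$. Since $N\ge K^{12}$, parts (b) and (c) give
$$\mathbb E\,\Delta(B)\le\mathbb EY+N(\beta+N\iota).\tag{3}$$

The tester with payments uses $N=K^{12}$. The value of $K$ stays fixed throughout its recursion.

> **Algorithm 2: Test$(\gamma)$.**
> 1. Run Search$(\gamma/N^6)$.
> 2. For each power of two $\rho$ with $2N\gamma\le\rho\le1$:
>    - Draw $\lceil K^3N^2\rho/\gamma\rceil$ random boxes, and query $\lceil K^4/\rho\rceil$ uniform points in each.
>    - Flag every box in which more than $K^3$ different bundles are seen.
>    - If at most $\rho/(N\gamma)$ boxes are flagged, run Test$(\rho)$ twice on each of them, after rescaling.
> 3. Accept if no call has rejected.

**Proposition 11.** *Let $2^{-K}\le\gamma\le1$ and $\iota\le\gamma/N^6$. Then Test$(\gamma)$ makes at most $2N^7/\gamma$ queries. If $\Delta\ge\gamma$, it rejects with probability at least $2/3$.*

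*Proof.* We use induction on the recursion, which terminates because $\rho\ge2N\gamma$. A rescaled box has error at most $2N\iota\le\rho/N^6$, so every recursive call satisfies the hypotheses. There are at most $K$ values of $\rho$.

The non-recursive steps use $O(KN^6/\gamma)+4K^8N^2/\gamma\le N^7/\gamma$ queries. The recursive calls use at most
$$K\cdot\frac{2\rho}{N\gamma}\cdot\frac{2N^7}{\rho}\le\frac{N^7}{\gamma}.$$

Now suppose $\Delta\ge\gamma$. If $\beta\ge\gamma/N^6$, Lemma 9 applies. Otherwise, Corollary 8 and (3) give
$$\mathbb EY\ge\frac{\gamma}{12KN^2}-\frac{2\gamma}{N^4}\ge\frac{\gamma}{13KN^2}.$$
By Lemma 10(a), values $Y<4N\gamma$ contribute at most $4K^8\gamma/N^3=4\gamma/(K^4N^2)$ to this mean. The other values therefore contribute at least $\gamma/(14KN^2)$. Each of them lies in $[\rho,2\rho)$ for some $\rho$ used in Step 2. Hence one such $\rho$ satisfies
$$\Pr[Y\ge\rho]\ge\frac{\gamma}{28K^2N^2\rho}.$$

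Consider that iteration. With probability at least $1-e^{-K/28}$, it draws a box $B^*$ with $\Delta(B^*)\ge\rho$ and $c(B^*)\ge\rho$. As long as at most $K^3$ bundles have been seen in $B^*$, each sample reveals a new one with probability at least $\rho$. By Markov's inequality, $B^*$ is flagged with probability at least $1-2/K$.

It remains to check that few boxes are flagged. Flagging requires a sample outside the $K^3$ most frequent bundles. By Lemma 10(a) and (b), a random box is flagged with probability at most
$$\frac{K^8}{N^4}+\frac{2K^4}{\rho}\cdot\frac{16K^4\gamma}{N^6}\le\frac{2K^8}{N^4}.$$
The expected number of flagged boxes is thus at most $(4/K)\cdot\rho/(N\gamma)$. So the limit in Step 2 is exceeded with probability at most $4/K$.

With probability at least $0.9$, the algorithm therefore runs Test$(\rho)$ twice on $B^*$. By induction, one of these calls rejects with probability at least $8/9$. ∎

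### 3.4 Testing mechanisms

**Theorem 12.** *Let the prior on $[0,1]^{nk}$ be $\kappa$-regular, and let bids be continuous or lie on a grid with $m\ge K^{111}n/\varepsilon$. There is a polynomial-time one-sided tester for DSIC that uses*
$$O(K^{111}n/\varepsilon)=\frac n\varepsilon\cdot\mathrm{poly}\big(k,d,\kappa,\log(2n/\varepsilon)\big)$$
*queries and samples. Whenever it rejects, it outputs a profitable misreport.*

*Proof.* Let $N=K^{12}$. Generate a *local instance* as follows. Draw a profile from the prior, choose a uniform bidder $i$, and fix the other bids. Restrict bidder $i$ to the box $B$ containing her type in a uniformly chosen partition. After rescaling, this instance has error at most $2N/m$.

We first show that, for a mechanism that is $\varepsilon$-far from DSIC, local instances are far on average. Fix $i$ and the other bids, and let $\mu$ be the conditional prior. Its density varies on a box by a factor of at most $e^{\kappa k/N}\le2$, so $\Delta_\mu(B)\le2\Delta(B)$. Corollary 8 gives $\Delta_\mu\le24KN^2\,\mathbb E\,\Delta(B)$.

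Offer the bidder the menu of outcomes used on a nearly largest consistent set. On that set her original outcome is optimal at $t$. It is the unique optimum at $\pi t$ unless another option is within $kd/m$ of it at $t$. By Lemma 3, this exception has probability at most $2K^2/m$.

Make this repair for every bidder and every profile of opposing bids. Menus are finite-dimensional price vectors, so nearly optimal ones can be chosen measurably by the Jankov–von Neumann selection theorem. Repairs for different bidders affect different coordinates of the output, so together they form a DSIC mechanism. A union bound gives
$$\varepsilon\le n\big(24KN^2\,\mathbb E\,\Delta(B)+2K^2/m\big),$$
where the expectation is now over a local instance. Thus
$$\mathbb E\,\Delta(B)\ge\varepsilon':=\frac{\varepsilon}{48nKN^2}.$$

The tester considers every power of two $\rho\in[\varepsilon'/4,1]$. By the choice of $K$, there are at most $K$ of these, and all exceed $2^{-K}$. For each $\rho$, it generates $\lceil20K\rho/\varepsilon'\rceil$ local instances and runs Test$(\rho)$ twice on each. The assumption on $m$ gives $2N/m\le\rho/N^6$, so Proposition 11 applies.

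Values $\Delta(B)\ge\varepsilon'/2$ contribute at least $\varepsilon'/2$ to the mean. Hence some $\rho$ satisfies $\Pr[\Delta(B)\ge\rho]\ge\varepsilon'/(4K\rho)$. The tester therefore rejects with probability at least $(1-e^{-5})\cdot8/9>2/3$.

It makes $O(K^2N^7/\varepsilon')=O(K^{111}n/\varepsilon)$ queries and draws no more samples than that. Its other work consists of comparing pairs of answers. ∎

**Theorem 13.** *There is an absolute constant $C'$ such that the following holds. Let the prior be $\kappa$-regular, and let bids be continuous or satisfy $m\ge(nK/\varepsilon)^{C'}$. Then implementability has a one-sided tester using at most $(nK/\varepsilon)^{C'}$ queries and samples, and polynomial time. Whenever it rejects, it outputs a violation of weak monotonicity.*

*Proof.* First consider a single instance without payments, under the uniform prior. Given $0<\gamma\le1$, use partitions with $N=\lceil K^{12}/\gamma^2\rceil$, and suppose $\iota\le N^{-6}$.

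If $\beta<N^{-6}$, then (3) and Lemma 10(a) give $\mathbb E\,\Delta(B)\le2K^8/N^4$. Corollary 8 with $\xi=5K^9/N^2$ then gives $\Delta<\gamma$. So whenever $\Delta\ge\gamma$, Search$(N^{-6})$ rejects with probability at least $2/3$.

For $n$ bidders, generate local instances as in Theorem 12, with partition parameter $K^{12}$. The same repair, using Corollary 8(2) and Jensen's inequality, shows that an $\varepsilon$-far rule satisfies
$$\varepsilon\le3nK^2\big(4K^{25}\,\mathbb E\,\Delta(B)\big)^{1/3}+2nK^2/m.$$
Hence $\mathbb E\,\Delta(B)\ge2\gamma$ for $\gamma=\varepsilon^3/(n^3K^{32})$, and so $\Pr[\Delta(B)\ge\gamma]\ge\gamma$. Run the single-instance test twice on each of $\lceil5/\gamma\rceil$ local instances. The number of queries and the required value of $m$ are polynomial in $nK/\varepsilon$. ∎

## 4 Conclusion and Future Directions

For regular priors and fine bids, allowing $k$ private values per bidder costs only a polynomial factor in the complexity of testing truthfulness. Several questions remain open.

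- What is the true dependence on $k$? Our exponent is far too large for practical use.
- With continuous bids, can the dependence on $d$ be made polylogarithmic? Theorem 6 already permits arbitrary finite menus, but Lemma 10 uses integrality.
- Can implementability be tested with $\tilde O(n/\varepsilon)\cdot\mathrm{poly}(k,d)$ queries?
- Can the repaired mechanism be required to satisfy joint supply constraints at every profile?

## A Deferred Proofs

### A.1 Proof of Theorem 4

Write types as $\tau=2t-\mathbf 1\in[-1,1]^k$ and bundles as $\mathbf 1+w$, with $w\in\{-1,0,1\}^k$. If bundle $\mathbf 1+w$ has price $(k+\langle\mathbf 1,w\rangle+c)/2$, the bidder ranks options by $\langle\tau,w\rangle-c$.

Let $M=\lfloor e^{k/1000}\rfloor$. Draw independent pairs $(w_j,v_j)$, $j\le M$, of uniform vectors in $\{\pm1\}^k$. The menu has a null option $(w,c)=(0,0)$ and the options $(w_j,0.4k)$. Ties favor the null option and are otherwise broken lexicographically. The prior is uniform on the $2M$ types $0.45w_j$ and $v_j$. There are two cases.

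- **Positive case.** The vector $v_j$ is independent of $w_j$, and each type receives its best option. This mechanism is truthful.
- **Negative case.** Each coordinate of $v_j$ independently agrees with $w_j$ with probability $3/4$. Option $j$ is withheld from types with $\langle\tau,v_j\rangle>0.6k$, and each type receives its best available option.

In the negative case, Hoeffding's inequality shows that, with probability $1-o(1)$, every $\langle w_j,v_j\rangle$ exceeds $0.45k$ and all inner products between different indices are at most $0.1k$. Type $0.45w_j$ then receives option $j$, while type $v_j$ receives the null option. Since $\langle w_j,0.45w_j-v_j\rangle<0$, each pair violates weak monotonicity. So the mechanism is $1/2$-far.

Consider a tester making at most $M^{1/3}$ queries and samples. We compare both cases with an ideal oracle. That oracle answers a sample request with $0.45w$ or $v$, each with probability $1/2$, for a fresh uniform vector $w$ or $v$. It answers a query with the best among the null option and the options $w$ sampled so far.

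With probability $1-o(1)$, real samples have distinct indices, and they then have the ideal distribution. Run the tester against the ideal oracle, assign its samples to distinct random indices, and afterwards draw all unsampled vectors from their conditional laws. The real answer to a query $\tau$ can differ from the ideal answer only because of some index $j$, in one of three ways.

1. The vector $w_j$ is not yet sampled and is independent of the history, but $\langle\tau,w_j\rangle>0.4k$. Here the inner product has conditional mean $0$.
2. In the negative case, only $v_j$ has been sampled and $\langle\tau,v_j\rangle\le0.6k$, but $\langle\tau,w_j\rangle>0.4k$. Here the last inner product has conditional mean at most $0.3k$.
3. In the negative case, $w_j$ has been sampled, but $\langle\tau,v_j\rangle>0.6k$. Here the conditional mean is at most $0.5k$.

By Hoeffding's inequality, each event has probability at most $e^{-k/200}$. The total error is $O(M^{4/3}e^{-k/200})+o(1)=o(1)$. So the tester cannot distinguish the two cases. ∎

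### A.2 Proof of Theorem 5

Write bids as $b/m$ with $b\in\{0,\dots,m\}^k$, and regard $A$ as a matrix with entries in $\{0,\dots,q-1\}$. Define
$$x(b)=2km\,A^{\mathsf T}Ab+\sigma(b),\qquad p(b)=k\|Ab\|_2^2,$$
where $\sigma(b)\in\{0,1\}^k$. All allocations are bounded by some $d=\mathrm{poly}(k)$. The utility of type $b$ from reporting $b'$, multiplied by $m$, equals
$$km\big(\|Ab\|_2^2-\|Ab-Ab'\|_2^2\big)+\langle b,\sigma(b')\rangle.$$

In the positive case, $\sigma(b)$ is a uniformly random function of $Ab$. A report with $Ab'=Ab$ changes nothing. Any other report loses at least $km$ in the first term and gains at most $km$ in the second. So the mechanism is truthful.

In the negative case, $\sigma$ is a uniformly random function of $b$. The map $b\mapsto Ab$ has at most $(kqm)^s=o(2^k)$ values. We can therefore pair all but an $o(1)$ fraction of the bids so that $Ab=Ab'$ within each pair. For such a pair,
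$$\langle x(b)-x(b'),b-b'\rangle=\langle\sigma(b)-\sigma(b'),b-b'\rangle.$$
This variable is symmetric, and it is nonzero with probability at least $1/2$. So the pairs independently violate weak monotonicity with probability at least $1/4$. With probability $1-o(1)$, the mechanism is $(1/8-o(1))$-far.

Both cases can be simulated by sampling $\sigma$ lazily. They are identical until the tester queries distinct $b,b'$ with $Ab=Ab'$. A correct tester must do so with probability at least $1/3-o(1)$, and then $b-b'$ solves SIS. ∎

### A.3 Proof of Lemma 3

Two distinct bundles differ in some coordinate $l$, say with values $y<z$. Fix the other coordinates of $t$. The best utility among options with $x_l=y$ is affine in $t_l$ with slope $y$, and likewise for $z$. If both are within $\rho$ of the optimum, then $t_l$ lies in a fixed interval of length at most $2\rho$. This has conditional probability at most $4\kappa\rho$. Sum over the $kd(d+1)/2$ choices of $(l,y,z)$. ∎

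### A.4 Proof of Theorem 7

Put $\lambda=r/2$ and $\zeta=(\eta/r)^{1/3}$. We may assume $\zeta<1$. Let $\nu$ be the probability measure proportional to $e^{-\|t\|_2^2/k}\mu$. Its density $f$ is within a factor $e$ of that of $\mu$, and satisfies
$$f((1-\lambda)t+\lambda s)\ge f(t)^{1-\lambda}f(s)^\lambda\, e^{\lambda(1-\lambda)\|t-s\|_2^2/k}.$$

Let $R_j\subseteq G$ be the types receiving bundle $x_j$, and let $a_j=\nu(R_j)$. Discard the bundles with $a_j=0$. There are prices whose open demand cells $V_j$ satisfy $\nu(V_j)=a_j/\nu(G)\ge a_j$ [AHA98]. They are obtained by minimizing the differentiable convex function
$$q\mapsto\int\max_j(\langle t,x_j\rangle-q_j)\,d\nu+\sum_jq_ja_j/\nu(G).$$

The sets $E_j=(1-\lambda)R_j+\lambda V_j$ are pairwise disjoint by Step 2 of Theorem 6, since that argument used only local weak monotonicity. Let $h_j(t)=\operatorname{dist}_2(t,V_j)^2/k$. Apply Lemma 1 with $F_0=\mathbf 1_{R_j}fe^{\lambda h_j}$, $F_1=\mathbf 1_{V_j}f$ and $H=\mathbf 1_{E_j}f$. Together with Jensen's inequality, it gives
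$$\nu(E_j)\ge a_j^\lambda\Big(\int_{R_j}e^{\lambda h_j}d\nu\Big)^{1-\lambda}\ge a_j\exp\Big(\frac{\lambda(1-\lambda)}{a_j}\int_{R_j}h_j\,d\nu\Big)\ge a_j+\frac r4\int_{R_j}h_j\,d\nu.$$
We have $\sum_j\nu(E_j)\le1$ and $1-\nu(G)\le e\eta$. Summing over $j$ therefore gives
$$\sum_j\int_{R_j}\operatorname{dist}_2(t,V_j)^2\,d\mu\le4e^2k\eta/r\le30k\zeta^3.$$

By Markov's inequality, outside a set of mass $\eta+30k\zeta$, each type lies within distance $\zeta$ of the cell of its own bundle. That bundle is then within $d\sqrt k\,\zeta\le K\zeta$ of optimal. By Lemma 3, it is optimal outside a further set of mass $2K^2\zeta$. The total exceptional mass is at most $3K^2\zeta$. ∎

### A.5 Proof of Lemma 10

We begin with a deletion rule. Masses inside a slab are relative to that slab.

**Claim.** *Let $U,V$ be subsets of a slab $Z$, with real functions $f$ on $U$ and $g$ on $V$. Suppose every $(t,t')\in U\times V$ with $f(t)<g(t')$ is a violation. Then all these pairs can be destroyed by deleting mass at most $16\beta(Z)$.*

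*Proof.* Suppose that two sets have mass at least $b>0$ each, and that every pair between them is a violation. Choose $j$ with $2/b\le2^j<4/b$. Then $2^j$ samples meet both sets with probability at least $1-2e^{-2}>1/2$, so $\beta(Z)>b/8$. Thus one of any two such sets has mass at most $8\beta(Z)$.

Let $\tau\in[-\infty,\infty]$ be the supremum of the numbers $s$ for which $U\cap\{f<s\}$ has mass at most $8\beta(Z)$. The set $U\cap\{f<\tau\}$ has mass at most $8\beta(Z)$. For every $s>\tau$, the previous paragraph bounds the mass of $V\cap\{g\ge s\}$ by $8\beta(Z)$. So the same bound holds for $V\cap\{g>\tau\}$. Delete $U\cap\{f<\tau\}$ and $V\cap\{g>\tau\}$. Every pair with $f(t)<g(t')$ loses a member. ∎

**Parts (a) and (b).** Fix a partition with side $\delta\in[1/(2N),1/N]$, and put $w=2kd\delta$. Consider a set $I$ of four coordinates, an $I$-slab $Z$, and $l\in I$. Let $y,z\in\{0,\dots,d\}^I$ differ only at $l$, with $y_l<z_l$.

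Suppose that $t,t'\in Z$ satisfy $x(t)_I=z$, $x(t')_I=y$ and $t'_l>t_l+w$. Since $2\iota\le\delta$,
$$\langle x(t)-x(t'),\pi t-\pi t'\rangle<-(w-\delta)+2(k-1)d\delta\le0.$$
So the pair is a violation. Use the Claim, with $f(t)=t_l+w$ and $g(t')=t'_l$, to destroy all such pairs for every $I,Z,l,y,z$. There are at most $2(d+1)^5$ choices of $(l,y,z)$ for each $I$. Averaged over partitions, the deleted mass is at most $32(d+1)^5k^4\beta\le16K^4\beta$.

Call a box *crowded* if its surviving points receive more than $K^3$ bundles. In any other box, $c(B)$ is at most the deleted fraction. This proves (b).

By Lemma 2, every crowded box realizes a *pattern*: a set $I$ of four coordinates and values $y_l<z_l$ such that all sixteen combinations occur among its surviving points. There are at most $K^4$ patterns.

Fix a pattern and an $I$-slab, and let $B,B'$ be boxes in this slab that realize the pattern. For $l\in I$, choose a surviving $t'\in B'$ with $x(t')_I=y$. Choose a surviving $t\in B$ whose bundle agrees with $y$ on $I$, except that it has $z_l$ in coordinate $l$. The deletions ensure that $t'_l\le t_l+w$.

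This holds for every ordered pair $B,B'$. So in each coordinate $l\in I$, all these boxes lie in one interval of length $w+2\delta\le K\delta$. They occupy at most a $(K\delta)^4$ fraction of the slab. Summing over slabs and patterns proves (a).

**Part (c).** Start again with an intact box $B$ of side $\delta$. Delete the fraction $c(B)$ that lies outside its $K^3$ most frequent bundles.

With payments, apply the Claim once for each remaining bundle $o$, with
$$U=\{x=o\},\quad V=B,\quad f(t)=p(t),\quad g(t')=\langle\pi t',o-x(t')\rangle+p(t').$$
Without payments, apply it once for each pair of remaining bundles $o\ne o'$, with $U=\{x=o\}$, $V=\{x=o'\}$ and $f(t)=g(t)=\langle o-o',\pi t\rangle$. In either case we delete at most $16K^6\beta(B)$, and no violation survives.

We must still pass from $\pi t$ to $t$. For any two surviving bundles $o\ne o'$, there is a threshold $\tau$ such that
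$$\langle o-o',\pi t\rangle\ge\tau\ge\langle o-o',\pi t'\rangle$$
for all surviving $t,t'$ with $x(t)=o$ and $x(t')=o'$. With payments, each surviving bundle has a single price, and we take $\tau$ to be the price difference.

Delete the strip $|\langle o-o',t\rangle-\tau|\le kd\iota$. Since $o-o'$ is a nonzero integer vector, this strip has relative mass at most $2kd\iota/\delta\le2KN\iota$. Outside the at most $K^6$ strips, the threshold inequalities hold with $t$ in place of $\pi t$. The remaining set is therefore consistent, and
$$\Delta(B)\le c(B)+16K^6\beta(B)+2K^7N\iota.$$
Since $\mathbb E\,\beta(B)\le k^4\beta\le K^4\beta$, part (c) follows. ∎
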